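\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathbb R}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Convexity for generalized moment maps]
{A short proof of the convexity theorem\\ for generalized moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nitta proved that the moment map of a Hamiltonian torus action on a compact
connected twisted generalized complex manifold has connected fibres, and that
its image is the convex hull of the images of the fixed points. We give a short
proof. It uses no auxiliary almost complex structure, no induction on the
torus, no normal form for the moment map, and no Morse--Bott or Morse--Kirwan
theory. Convexity and the connectedness of all fibres are obtained in the same
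step.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a nonempty compact connected manifold without boundary, and
all maps and tensors are smooth. Let a torus $T$ with Lie algebra $\ft$ act on
$M$. We identify $\ft$ and $\ft^*$ with Euclidean $\R^m$. For $\xi\in\ft$ and
$\mu:M\to\ft^*$, we write $\xi_M$ for the induced vector field and put
$\mu^\xi=\langle\mu,\xi\rangle$.

An $H$-twisted generalized complex structure is an endomorphism $\J$ of
$TM\oplus T^*M$ with $\J^2=-1$ that is orthogonal for the natural pairing and
integrable with respect to a closed $3$-form $H$. Following Lin and Tolman
\cite{LinT}, an action preserving $\J$ and $H$ is \emph{Hamiltonian} if there
are an invariant map $\mu:M\to\ft^*$ and a $\ft^*$-valued one-form $\alpha$
such that, for all $\xi$, the section $\xi_M+\alpha^\xi-\sqrt{-1}\,d\mu^\xi$
lies in the $\sqrt{-1}$-eigenbundle of $\J$ and $d\alpha^\xi=\iota_{\xi_M}H$.
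In real terms,
\begin{equation}\label{eq:ham}
\J(\xi_M+\alpha^\xi)=d\mu^\xi,\qquad d\alpha^\xi=\iota_{\xi_M}H
\qquad(\xi\in\ft).
\end{equation}

\begin{theorem}
Let $\J$ be a $T$-invariant endomorphism of $TM\oplus T^*M$ with $\J^2=-1$.
Let $\mu:M\to\ft^*$ be a $T$-invariant map satisfying \eqref{eq:ham} for some
$\alpha$ and some $3$-form $H$. Then:
\begin{enumerate}
\item every nonempty fibre of $\mu$ is connected;
\item $\mu(M)$ is convex;
\item the fixed set $M^T$ is a finite union of connected submanifolds
$C_1,\dots,C_N$, the map $\mu$ has a constant value $a_i$ on $C_i$, and
$\mu(M)$ is the convex hull of $a_1,\dots,a_N$.
\end{enumerate}
\end{theorem}

For Hamiltonian actions on twisted generalized complex manifolds this is
Nitta's theorem \cite[Theorem A]{N1}, \cite{N2}, which extends the theorem of
Atiyah \cite{A} and Guillemin--Sternberg \cite{GS}. We have omitted the
hypotheses that our proof does not use.

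\subsection*{Previous proofs}
Nitta's proof has two halves. The first shows that each $\mu^\xi$ is
Morse--Bott with even indices and coindices. It constructs an invariant
compatible generalized almost complex structure, passes to the associated almost
bi-Hermitian structure, and applies a maximum principle for pseudoholomorphic
functions. The second half is Atiyah's induction on $\dim T$. It needs the
connectedness of levels of Morse--Bott functions, a reduction to effective
actions, a second Morse--Bott analysis on regular levels, a passage from regular
to singular fibres, and approximation by rational directions.

The simplest earlier treatment of the first half that I know is by Baird and Lin
\cite{BL}. They show that $\mu$ is a nondegenerate abstract moment map, so that
the theory in \cite[Appendix G]{GGK} applies. They use the generalized complex
structures induced on fixed components, and again the maximum principle on
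almost complex manifolds.

In the symplectic case there are two other standard routes to the second half.
One combines a local normal form with a local-to-global principle
\cite{CDM,HNP,BK}. The other is Kirwan's \cite{K1,K2}. It shows that the
norm-square of the moment map is minimally degenerate, and relies on her
extension of Morse theory to such functions (see also \cite{HK}).

\subsection*{What is new}
The contribution is a simpler proof of each half.

\begin{itemize}
\item Section~\ref{sec:local} works directly with two matrix blocks $P,K$ of
$\J$. A one-line computation gives an elliptic equation for $\mu^\xi$ on the
zero set of $\xi_M$, with leading coefficients $I+K^{\mathsf T}K$. One
differentiation of $\xi_M=P\,d\mu^\xi$ gives nondegeneracy in the normal
directions. No compatible or induced structure is constructed.

\item Section~\ref{sec:global} replaces the whole induction by a criterion that
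involves no group action (Proposition~\ref{prop:global}). It shows at once that
the fibre over any point of the convex hull of $\mu(M)$ is nonempty and
connected. It needs only a lower bound on Hessian indices, so neither minimal
degeneracy nor a stratification is required, and singular fibres need no
separate treatment.
\end{itemize}

Several ideas are borrowed. Using a maximum principle on fixed components is
Nitta's idea. That rotations force even indices goes back to Frankel \cite{F}.
That local extrema of $\mu^\xi$ are global is central to \cite{A,GS}. The use of
$|\mu-a|^2$ is Kirwan's. Perturbing a degenerate function while keeping an index
bound is a device from the proof of Bott periodicity in \cite[\S22]{M}.

\subsection*{Results used}
The \emph{index} of a critical point, degenerate or not, is the number of
negative eigenvalues of its Hessian. Local minima need not be strict. Beyond
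elementary facts about manifolds, tori and convex sets, we use two textbook
results.

\smallskip
\noindent\textbf{Hopf's maximum principle} \cite[Theorem 3.5]{GT}.
Suppose $\sum a_{jl}\partial_j\partial_lv+\sum b_l\partial_lv=0$ on an open
Euclidean ball, with bounded coefficients and with $(a_{jl})$ uniformly positive
definite. If $v$ attains its maximum in the ball, then $v$ is constant.

\smallskip
\noindent\textbf{Classical Morse theory}
\cite[Corollary 6.8, Theorems 3.1 and 3.2, Remark 3.3]{M}.
Morse functions are $C^2$-dense in $C^\infty(M)$. If $t$ is a regular value of a
Morse function $g$, then up to homotopy $M$ is obtained from $\{g\le t\}$ by
successively attaching cells, one of dimension $\lambda$ for each critical point
of index $\lambda$ in $\{g>t\}$.

\section{The critical points of $\mu^\xi$}\label{sec:local}

Fix $\xi\in\ft$, and put $u=\mu^\xi$, $X=\xi_M$, $\beta=\alpha^\xi$ and
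$Z=\{X=0\}$. Write the restriction of $-\J$ to $T^*M$ as $P+K$, where
$P:T^*M\to TM$ and $K:T^*M\to T^*M$. Applying $\J$ to the first equation in
\eqref{eq:ham} gives $X+\beta=-\J\,du$, that is,
\begin{equation}\label{eq:blocks}
X=P\,du,\qquad \beta=K\,du .
\end{equation}
In particular, every critical point of $u$ lies in $Z$, and $\beta$ is
invariant. At points of $Z$, \eqref{eq:ham} also gives
\begin{equation}\label{eq:onZ}
du=-K\beta,\qquad d\beta=0 .
\end{equation}

Choose an invariant Riemannian metric, and let $p\in Z$. The flow of $X$
consists of isometries fixing $p$, so it is linear and orthogonal in normal
coordinates at $p$. Splitting off the kernel of its generator, we get
coordinates $(x,y)\in\R^k\times\R^r$ centred at $p$ in which the flow is
\[
(x,y)\longmapsto(x,e^{tA}y),\qquad A\text{ skew-symmetric and invertible}.
\]
Here $k$ or $r$ may be zero. Thus $X=(0,Ay)$ and $Z=\{y=0\}$ near $p$. Being
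compact, $Z$ has finitely many components, each a compact submanifold.

At a point $(x,0)$, the $dy$-part of an invariant one-form is fixed by every
$e^{tA}$. It is therefore killed by $A$, and so it is zero. Hence
\begin{equation}\label{eq:nody}
\beta\text{ and }d\mu\text{ have no $dy$-components along }\{y=0\}.
\end{equation}

\begin{lemma}\label{lem:const}
The function $u$ is constant on each component $F$ of $Z$.
\end{lemma}

\begin{proof}
We may assume $\dim F>0$. Take the coordinates above at a point $p$ where $u|_F$
is maximal, and work on $\{y=0\}$, with $\partial_i=\partial/\partial x_i$. Let
$\beta_i(x)$ and $K_{ij}(x)$ be the coefficients of $dx_i$ in $\beta$ and in
$K\,dx_j$. By \eqref{eq:blocks}, \eqref{eq:onZ} and \eqref{eq:nody},
\[
\beta_i=\sum_lK_{il}\,\partial_lu,\qquad
\partial_iu=-\sum_jK_{ij}\beta_j,\qquad
\partial_i\beta_j=\partial_j\beta_i .
\]
Write $\equiv$ for equality modulo linear combinations of the $\partial_lu$ with
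smooth coefficients. Then $\beta_j\equiv0$, so
\[
\sum_i\partial_i^2u
\equiv-\sum_{i,j}K_{ij}\,\partial_i\beta_j
=-\sum_{i,j}K_{ij}\,\partial_j\beta_i
\equiv-\sum_{i,j,l}K_{ij}K_{il}\,\partial_j\partial_lu .
\]
Thus $\sum a_{jl}\partial_j\partial_lu+\sum b_l\partial_lu=0$, where the $b_l$
are smooth and $a_{jl}=\delta_{jl}+\sum_iK_{ij}K_{il}$. Since $(a_{jl})\ge I$,
Hopf's principle shows that $u|_F$ is constant near $p$. So the nonempty closed
set where $u|_F$ is maximal is also open in $F$, and it equals $F$.
\end{proof}

\begin{lemma}\label{lem:dich}
For every $\xi$, the map $\mu$ has the following property.
\begin{itemize}
\item[$(*)$] At each critical point $p$ of $\mu^\xi$, either $\mu^\xi$ has a
local minimum, or its Hessian is negative definite on a $2$-plane contained in
$\ker d\mu_p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $p\in Z$, so take the coordinates above at $p$. By
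Lemma~\ref{lem:const} and \eqref{eq:nody}, $u(x,0)=u(p)$ and
$\partial_yu(x,0)=0$. Hence the Hessian of $u$ at $p$ has the form $0\oplus Q$,
and Taylor's formula in $y$ gives
\begin{equation}\label{eq:taylor}
u(x,y)=u(p)+\tfrac12\langle Qy,y\rangle+o(|y|^2)\qquad\text{as }(x,y)\to0 .
\end{equation}
Differentiate $X=P\,du$ at $p$ in a direction $(0,w)$. Since $du_p=0$, we get
$(0,Aw)=P_p(0,Qw)$. As $A$ is invertible, so is $Q$. Also $QA=AQ$, because $u$
is invariant under the rotations $e^{tA}$.

If $Q$ has no negative eigenvalue, then it is positive definite, and $p$ is a
local minimum by \eqref{eq:taylor}. Otherwise, let $w$ be an eigenvector of $Q$
with negative eigenvalue. Then $Aw$ is nonzero, orthogonal to $w$, and an
eigenvector with the same eigenvalue. The plane spanned by $(0,w)$ and $(0,Aw)$
lies in $\ker d\mu_p$ by \eqref{eq:nody}.
\end{proof}

\section{A criterion for convexity and connectedness}\label{sec:global}

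This section uses neither the action nor $\J$.

\begin{lemma}\label{lem:sub}
Let $f:M\to\R$ be smooth and let $c\in\R$. If every critical point of $f$ in
$\{f>c\}$ has index at least $2$, then $\{f\le c\}$ is nonempty and connected.
\end{lemma}

\begin{proof}
A global minimum of $f$ has index $0$, so it lies in $\{f\le c\}$.

Given $\varepsilon>0$, choose a Morse function $g$ with $|g-f|<\varepsilon$
whose critical points in the compact set $\{f\ge c+\varepsilon\}$ all have index
at least $2$. Any Morse function sufficiently $C^2$-close to $f$ will do.
Indeed, if $g_n\to f$ in $C^2$, then a limit of critical points of the $g_n$ of
index at most $1$ is a critical point of $f$ of index at most $1$.

Pick a regular value $t\in(c+2\varepsilon,c+3\varepsilon)$ of $g$, and put
$B_\varepsilon=\{g\le t\}$. Then
\[
\{f\le c+\varepsilon\}\subset B_\varepsilon\subset\{f\le c+4\varepsilon\}.
\]
By the first inclusion, $M$ is obtained from $B_\varepsilon$, up to homotopy, by
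attaching cells of dimension at least $2$. Such a cell has nonempty connected
boundary, so attaching it does not change the number of components. Thus
$B_\varepsilon$ is connected. Taking $\varepsilon=4^{-n}$ exhibits $\{f\le c\}$
as a decreasing intersection of compact connected sets, so it is connected.
\end{proof}

\begin{proposition}\label{prop:global}
Let $\mu:M\to\R^m$ be any smooth map satisfying $(*)$ for all $\xi\in\R^m$. Then
$\mu^{-1}(a)$ is nonempty and connected for every $a$ in the convex hull of
$\mu(M)$.
\end{proposition}

\begin{proof}
\emph{Step 1: every local minimum of $u=\mu^\xi$ is global.}
By $(*)$, the local minima of $u$ are exactly its critical points with positive
semidefinite Hessian. They therefore form a nonempty compact set $S$. Let
$c=\max_Su$. By $(*)$ and Lemma~\ref{lem:sub}, the set $B=\{u\le c\}$ is
connected.

Its subset $S'=S\cap\{u=c\}$ is nonempty and closed. It is also open in $B$: a
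point of $S'$ has an open neighbourhood $W$ on which $u\ge c$, and every point
of $W\cap B$ is then a local minimum with value $c$. Hence $B=S'$, which means
that $c=\min_Mu$.

\smallskip
\emph{Step 2.}
Put $f=\frac12|\mu-a|^2$. Let $p$ be a critical point of $f$ with $f(p)>0$, and
put $\xi=\mu(p)-a\ne0$. Expanding the square gives
\[
f-f(p)=\bigl(\mu^\xi-\mu^\xi(p)\bigr)+\tfrac12|\mu-\mu(p)|^2 .
\]
So $p$ is a critical point of $\mu^\xi$, and the Hessians of $f$ and $\mu^\xi$
agree on $\ker d\mu_p$. Since $a$ lies in the convex hull of $\mu(M)$,
\[
\min_M\mu^\xi\le\langle a,\xi\rangle<\langle a,\xi\rangle+|\xi|^2=\mu^\xi(p).
\]
By Step 1, $p$ is not a local minimum of $\mu^\xi$. By $(*)$, the function $f$
has index at least $2$ at $p$. Lemma~\ref{lem:sub} now shows that
$\{f\le0\}=\mu^{-1}(a)$ is nonempty and connected.
\end{proof}

\section{Proof of the theorem}

Parts (1) and (2) follow from Lemma~\ref{lem:dich} and
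Proposition~\ref{prop:global}.

For (3), call $\xi$ \emph{generic} if $\exp(\R\xi)$ is dense in $T$. Generic
vectors are dense in $\ft$, and for each of them $\{\xi_M=0\}=M^T$. By
Section~\ref{sec:local}, $M^T$ has finitely many components $C_1,\dots,C_N$,
each a compact submanifold. For every $\xi\in\ft$, the connected set $C_i$ lies
in $\{\xi_M=0\}$. So by Lemma~\ref{lem:const}, $\mu$ has a constant value $a_i$
on $C_i$.

For generic $\xi$, a maximum point of $\mu^\xi$ lies in $M^T$ by
\eqref{eq:blocks}. Hence
\[
\langle\mu(q),\xi\rangle\le\max_i\,\langle a_i,\xi\rangle
\qquad\text{for all }q\in M .
\]
By continuity this inequality holds for all $\xi$. So no hyperplane strictly
separates $\mu(q)$ from $a_1,\dots,a_N$, and $\mu(M)$ lies in their convex hull.
The reverse inclusion follows from (2). \qed

\begin{remark}
The later version \cite{N2} of Nitta's theorem adds that, when $\J$ is a twisted
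generalized complex structure, each $C=C_i$ is a generalized complex
submanifold. With $L$ the $\sqrt{-1}$-eigenbundle of $\J$, this means that
\[
L_C=\{Y+\eta|_{TC}\;:\;Y+\eta\in L,\ Y\in TC\otimes\mathbb C\}
\]
is a smooth subbundle with $L_C\cap\overline{L_C}=0$. This too can be seen
directly. Restriction of covectors identifies the $T$-fixed subbundle of
$(TM\oplus T^*M)|_C$ with $TC\oplus T^*C$, and $\J$ preserves this subbundle.
Averaging $Y+\eta$ over $T$ keeps it in $L$ and changes neither $Y$ nor
$\eta|_{TC}$. So $L_C$ is the $\sqrt{-1}$-eigenbundle of the restriction of
$\J$, and has both properties.
\end{remark}

\end{document}
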